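# Thin accretion disk on the warped surface of circular geodesics around a Kerr black hole in a swirling universe

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct the thin accretion disk of a swirling Kerr black hole from its circular geodesics, which are displaced from the equatorial plane. The displacement affects the disk at the same order as the swirling parameter $j$ itself, and it reverses several conclusions of the equatorial treatment. For every subextremal spin, we obtain the order-$j^2$ shifts of the innermost stable orbit in closed form: its radius increases and its energy decreases. The flux never passes through zero inside the disk. Instead, for small $j$ the disk ends at the radius $0.393\,(M/j^2)^{1/5}$ and the latitude $20.1^\circ$, independently of the spin. The conversion efficiency therefore falls below the Kerr value by $3.68\,(|j|M^2)^{2/5}$, rather than by a term of order $j^2$. For a nonspinning hole we find all circular geodesics exactly. We prove that the stable ones form a single band, whose edges approach each other monotonically and meet at $|j|M^2\simeq3.77\times10^{-4}$. In this case weak swirling lowers the flux at every radius.

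## I. Introduction

The steady thin disk is the simplest relativistic model of accretion [1,2]. Its gas drifts inward through a sequence of stable circular geodesics and radiates the released energy locally. The flux, the temperature and the efficiency are then fixed by the orbits, which makes the model a convenient probe of a spacetime.

Astorino, Martelli and Viganò [3] used an Ehlers transformation to immerse the Kerr black hole in a swirling universe, whose two hemispheres rotate in opposite senses. The swirling pushes the light rings off the equator [4]. Chen, Pan and Jing [5] found numerically that it also displaces the timelike circular orbits of a nonspinning hole. They found an outer marginally stable orbit as well, and no stable orbits for $jM^2>3.78\times10^{-4}$. Gjorgjieski and Capobianco [6] observed the same features numerically for selected spins. Both works concern thick tori. Thin disks on curved surfaces have been studied in other spacetimes without reflection symmetry [7], and their flux has been derived for a conformal Kerr metric [8].

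The thin disk of the swirling Kerr black hole was computed by Ouyang, Zhou, Chen and Jing [9], who placed it in the equatorial plane. They found that $j$ reduces both the marginally stable radius $r_{ms}$ and the binding energy $1-E_{ms}$. They also found a higher inner flux, a higher cut-off frequency, and a zero of the flux where the angular velocity has a minimum. However, the orbits used there do not satisfy the polar geodesic equation. Our aim is to solve both equations of motion analytically and to determine the resulting disk. This also gives proofs and scaling laws for the features seen numerically in [5,6].

In Sec. II we find the circular geodesics and the two edges of the stable region. In Sec. III we obtain the flux, temperature, spectrum and efficiency. Sec. IV contains a summary.

## II. Geodesic motion of test particles around a swirling Kerr black hole

We set $G=c=M=1$ and $\mu=\cos\theta$. The metric is [3]

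$$
ds^2=F(d\phi-\omega\,dt)^2+F^{-1}\Big[-\rho^2dt^2+\Sigma\sin^2\theta\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)\Big],\tag{1}
$$

with $\Delta=r^2-2r+a^2$, $\rho^2=\Delta\sin^2\theta$, $R^2=r^2+a^2\mu^2$ and $\Sigma=(r^2+a^2)^2-a^2\rho^2$. The Kerr seed has the Ernst potential $\tau=\chi_0+iF_0$, where

$$
F_0=\frac{\Sigma\sin^2\theta}{R^2},\qquad \chi_0=\frac{2a\mu\,[(3-\mu^2)r^2+a^2(1+\mu^2)]}{R^2}.
$$

The Ehlers map $\tau\to\tau/(1-j\tau)$ gives $F=F_0/\Lambda$ with $\Lambda=|1-j\tau|^2$. The twist equations become

$$
\omega_{,\mu}=\frac{\Delta}{F_0^2}\,\mathrm{Re}\big[(1-j\bar\tau)^2\tau_{,r}\big],\qquad
\omega_{,r}=-\frac{1-\mu^2}{F_0^2}\,\mathrm{Re}\big[(1-j\bar\tau)^2\tau_{,\mu}\big].\tag{2}
$$

On the equator, with $G=r^3+a^2r+2a^2$, we have $F_0=G/r$ and

$$
\omega=\frac{2a}{G}+\frac{2j^2a(3r^2-a^2)}{r},\qquad
\omega_{,\mu}=-\frac{4j\Delta(r^3-a^2)}{rG},\qquad
\chi_{0,\mu}=\frac{2a(3r^2+a^2)}{r^2}.\tag{3}
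$$

The additive constant in $\omega$ is that of [9], after $\phi\to-\phi$. Off the equator we use Eq. (2), because the order-$j$ term of $\omega$ printed in [9] is not constant on the horizon when $a\ne0$.

The metric is invariant under $(j,\mu)\to(-j,-\mu)$ and under $(a,j,\phi)\to(-a,-j,-\phi)$. We may thus take $j>0$ and angular momentum $L>0$, with $-1<a<1$. Negative $a$ describes retrograde orbits.

### A. Circular orbits and their shear

A particle with no meridional velocity has the specific energy

$$
V(r,\theta;L,j)=\omega L+\frac{\rho}{F}\sqrt{L^2+F}.\tag{4}
$$

Circular geodesics are the critical points of $V$ in $(r,\theta)$. They have $E=V$ and angular velocity $\Omega=V_{,L}$, so that

$$
dE=\Omega\,dL+V_{,j}\,dj.\tag{5}
$$

We call an orbit stable if the Hessian $H$ of $V$ is positive definite. On the equator,

$$
V_{,\mu}=L\,\omega_{,\mu}-\frac{j\rho\,(2L^2+F)\,\chi_{0,\mu}}{F_0\sqrt{L^2+F}}.
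$$

By Eq. (3), this is strictly negative for $a\ge0$. In that case there is no equatorial circular geodesic for any $j\neq0$.

The sign of the shear follows from the field equations. Freeze $\Omega$ at its value on a stable orbit, and consider the Killing vector $\psi=\partial_t+\Omega\partial_\phi$. Its norm is

$$
\zeta\equiv\sqrt{-\psi\cdot\psi}=\min_L\,(V-\Omega L),
$$

and $\zeta=E-\Omega L$ on the orbit. Let $w=\nabla V_{,L}$, and note that $V_{,LL}>0$. Differentiating the minimum and the condition $\nabla V=0$ gives

$$
\mathrm{Hess}\,\zeta=H-\frac{ww^T}{V_{,LL}},\qquad
\frac{d\Omega}{dL}=V_{,LL}-w^TH^{-1}w=V_{,LL}\,\frac{\det\mathrm{Hess}\,\zeta}{\det H}.
$$

In vacuum, $\Box(\psi\cdot\psi)=2\nabla_a\psi_b\nabla^a\psi^b$. On the orbit $\psi^a\nabla_a\psi_b=0$, so the two-form $\nabla_a\psi_b$ is purely spatial and its square is nonnegative. Since $\nabla\zeta=0$ there, the trace of $\mathrm{Hess}\,\zeta$ is nonpositive. (Trace identities of this kind also underlie the sum rules for epicyclic frequencies [10].)

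On the other hand, $\mathrm{Hess}\,\zeta$ agrees with $H$ in a direction annihilated by $w$, so it has a positive eigenvalue. Its determinant is therefore negative, and

$$
\frac{d\Omega}{dL}<0\quad\text{on every stable circular geodesic.}\tag{6}
$$

This holds for all $a$ and $j$, and indeed for any vacuum metric of the Lewis–Weyl–Papapetrou form.

### B. The inner edge for arbitrary spin

Near an orbit, $E-V$ is a positive multiple of

$$
\mathcal R=\Sigma(E-\omega L)^2-R^2\Delta\big(\Lambda+\Lambda^2L^2/F_0\big).
$$

This function is even under $(j,\mu)\to(-j,-\mu)$. Using Eq. (3), we find, up to terms of fourth degree in $(j,\mu)$,

$$
\mathcal R=r\,c(r)-\Delta Q\mu^2+4j\Delta Y\mu-j^2S,
$$

where

$$
\begin{aligned}
c&=(E^2-1)r^3+2r^2-Qr+2(L-aE)^2,\qquad Q=L^2+a^2(1-E^2),\\
Y&=a(3r^2+a^2)+2(r^3-a^2)EL+2aL^2,\\
S&=\Delta(G^2+2rGL^2)+4aL(GE-2aL)(3r^2-a^2).
\end{aligned}
$$

The polar equation gives $\mu=2jY/Q+O(j^3)$. Eliminating $\mu$ leaves

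$$
\mathcal R=r\,c(r)+j^2P(r)+O(j^4),\qquad P=\frac{4\Delta Y^2}{Q}-S.\tag{7}
$$

The equatorial treatment keeps only $-S$, although the first term of $P$ is of the same order.

The marginally stable orbit is a triple root of Eq. (7). Let $r_0$ be its radius in Kerr [11], and define

$$
h=1-a/\sqrt{r_0},\qquad b=1-h,\qquad \lambda=1+2h.
$$

The parameter $h$ runs over $(0,4/3)$ as $a$ decreases from $1$ to $-1$. The Kerr values are

$$
r_0=1+2h+3h^2,\qquad E_0=\frac{1+3h}{\sqrt{3r_0}},\qquad L_0=\frac{2\lambda}{\sqrt3},\qquad Q_0=2r_0,
$$

and for them $c=-2(r-r_0)^3/(3r_0)$.

Write $r_{ms}=r_0+j^2r_2+O(j^4)$ and $E_{ms}=E_0+j^2E_2+O(j^4)$. Put $\mathcal E=2r_0^{5/2}E_2/\sqrt3$ and $\bar P=P/r$, and let $\mathcal K$ be the $j^2$ coefficient of $(L-aE)^2$. Linearizing the three conditions for a triple root gives, at $r=r_0$,

$$
\begin{aligned}
4h(\mathcal E-\mathcal K)+\bar P&=0,\\
2(1+5h)\mathcal E-2\lambda\mathcal K+r_0\bar P'&=0,\\
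6(1+3h)\mathcal E+r_0^2\bar P''&=4r_0r_2 .
\end{aligned}
$$

This system is nonsingular for $h>0$, so the implicit function theorem justifies the expansion. With dots denoting derivatives in $\xi=r/r_0$ at $\xi=1$, its solution is

$$
r_2=\frac{2h^2\ddot P-2h(1+5h)\dot P+(1+7h+16h^2)P}{8h^2r_0^2},\qquad
E_2=\frac{\sqrt3\,[(1+4h)P-2h\dot P]}{24h^2r_0^{7/2}}.\tag{8}
$$

At the Kerr values of $E$ and $L$ we have $Y=r_0^{3/2}\hat Y/3$ and $G=r_0\hat G$, where

$$
\hat Y=4\lambda(1+3h)r_0\xi^3+9br_0\xi^2+b(r_0+6),\qquad \hat G=r_0^2\xi^3+b^2r_0\xi+2b^2.
$$

Since $\hat Y(1)>0$, the inner edge is off the equator for retrograde orbits too. Define the numbers $\pi_m$ by

$$
2\hat Y^2-9\hat G^2-24\lambda^2\xi\hat G=\sum_{m=0}^6\pi_m\xi^m .
$$

Then

$$
P=\frac{r_0^2}{9}\Big\{\Delta\sum_m\pi_m\xi^m-24b\lambda\big[(1+3h)\hat G-4b\lambda\big](3r_0\xi^2-b^2)\Big\}.
$$

At $\xi=1$ we have $\Delta=4r_0h^2$, $\dot\Delta=2r_0h(2+3h)$ and $\ddot\Delta=2r_0^2$. Equation (8) therefore becomes

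$$
\begin{aligned}
r_2&=\frac{hr_0}{9}\Big[\sum_m(m-2)\big(1+(m-1)h\big)\pi_m-144hb\lambda(5+8h+14h^2+9h^3)\Big],\\
E_2&=-\frac{\sqrt3}{54\sqrt{r_0}}\Big[\sum_m\big(1+(2m-1)h\big)\pi_m-48b\lambda(11+30h+81h^2+82h^3+66h^4)\Big].
\end{aligned}
$$

Each bracket is divisible by $r_0$. Expanding in $h$, we obtain

$$
r_2=\frac{8hr_0^2}{9}\big(100+824h+3480h^2+9266h^3+16642h^4+20961h^5+16632h^6+7911h^7\big),\tag{9}
$$

$$
E_2=-\frac{4\sqrt{3r_0}}{27}\big(4+428h+1770h^2+4826h^3+7957h^4+10179h^5+7830h^6+4266h^7\big).\tag{10}
$$

All coefficients in the parentheses are positive. Thus, **for every spin and both senses of rotation, weak swirling increases $r_{ms}$ and increases $1-E_{ms}$.** Both signs are opposite to those found in [9].

For $a=0$, we get $r_2=2426112$ and $E_2=-16560\sqrt2$. Dropping the $Y^2$ term in Eq. (7) would give $-228096$ and $+1872\sqrt2$, which are the equatorial trends.

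### C. The outer edge for arbitrary spin

The expansion in $j$ fails at large radii. To treat this region, put

$$
\eta=1/L,\qquad \sigma=jL^5,\qquad r=L^2\hat r,\qquad(\hat\varrho,\hat z)=\hat r(\sin\theta,\cos\theta).
$$

On compact sets with $\hat\varrho>0$ and bounded $\sigma$, we have $F_0=r^2\sin^2\theta\,[1+O(\eta^4)]$ and $\chi_0=O(1)$. Integrating Eq. (2) from the equator gives $\omega=-4jr\mu+O(\eta^5)$. The function $L^2(V-1)$ is analytic at $\eta=0$, and

$$
L^2(V-1)=\mathcal V+O(\eta^2),\qquad
\mathcal V=-\frac1{\hat r}+\frac1{2\hat\varrho^2}-4\sigma\hat z+\frac{\sigma^2\hat\varrho^4}{2}.\tag{11}
$$

The limit does not contain the spin. Its critical points obey $\hat z=4\sigma\hat r^3$ and $\hat\varrho^{-4}=\hat r^{-3}+2\sigma^2\hat\varrho^2$. In terms of $\delta=2\sigma^2\hat\varrho^2\hat r^3$ and $D=1+8\delta+8\delta^2$, they are

$$
\cot^2\theta=8\delta(1+\delta),\qquad \hat r=\frac{D^2}{1+\delta},\qquad \sigma^2=\frac{\delta(1+\delta)^5}{2D^9}.
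$$

In the original variables, to leading order,

$$
j^2r^5=\frac{\delta D}{2},\qquad L^2=\frac{(1+\delta)r}{D^2},\qquad
\Omega=\frac{\sqrt{1+\delta}\,(1-8\delta)}{r^{3/2}},\qquad
1-\zeta=\frac{6+33\delta+32\delta^2}{4Dr}.\tag{12}
$$

The Hessian of $\mathcal V$ in $(\hat\varrho,\hat z)$ and its determinant are

$$
\frac1{\hat r^3}\begin{pmatrix}1+6\delta+3\mu^2&-3\mu\sin\theta\\-3\mu\sin\theta&1-3\mu^2\end{pmatrix},
\qquad \frac{1-58\delta-160\delta^2-96\delta^3}{D\hat r^6}.
$$

The orbits are thus stable for $\delta<\delta_*$, where $\delta_*\simeq0.016484$ is the only positive root of the cubic. This root is simple. At $\delta_*$, the vector $\partial_\sigma\nabla\mathcal V=(4\sigma\hat\varrho^3,-4)$ is not in the range of the Hessian. Indeed, that would require $\cot\theta/[4(1+\delta)]=3\mu\sin\theta/(1-3\mu^2)$, and the two sides are $0.09$ and $1.50$. The stable arc therefore ends in a nondegenerate fold, at some $\sigma=\sigma_*$.

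By the implicit function theorem, this compact arc and its fold persist for all $L\ge L_1$, with $L_1$ independent of $j$. The fold moves to $\sigma_*+O(\eta^2)$, and for small fixed $j$ the curve $\sigma=jL^5$ crosses it once. For $L\le2L_1$, the Kerr orbits persist by regular perturbation, down to the inner edge of Sec. II B. The two families coincide on their overlap by local uniqueness.

Hence, **for each $|a|<1$ and all sufficiently small $j$, the Kerr disk deforms into one connected family of stable orbits, which ends at**

$$
r_{out}=\Big(\frac{\delta_*D_*}{2}\Big)^{1/5}j^{-2/5}+O(1)\simeq0.3928\,j^{-2/5},\qquad
\frac\pi2-\theta_{out}\simeq20.1^\circ+O(j^{2/5}).\tag{13}
$$

The outer part of the disk shrinks toward the hole as $j$ grows, but its tilt does not vanish as $j\to0$.

### D. The nonspinning hole for arbitrary swirling

For $a=0$ no expansion is needed. Put

$$
N^2=1-\frac2r,\qquad \varrho=r\sin\theta,\qquad x=j\varrho^2,\qquad p=\frac{L^2}{L^2+F},\qquad \Phi^2=\frac{1+x^2}{1-p}.
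$$

Then $F=\varrho^2/(1+x^2)$ and $V=N\Phi-4jL(r-2)\cos\theta$. We introduce

$$
A=(1+p)\frac{1-x^2}{1+x^2}-1,\qquad B=\frac{4x\sqrt p}{1+x^2}.
$$

At fixed $L$ and $j$, the quantities $\Phi$, $A$ and $B$ depend on $\varrho$ only. They satisfy

$$
4jL=B\Phi/\varrho,\qquad \varrho\Phi'=-A\Phi,\qquad \varrho A'=-2kA,\qquad \varrho B'=(1+A)B,
$$

where $kA=3p-2A-A^2-B^2/2$. It follows that

$$
rNV_{,r}=\Phi\,(1/r-N^2A-NB\cot\theta),\qquad V_{,\theta}=N\Phi\,(NB-A\cot\theta).\tag{14}
$$

The circular geodesics are therefore given by $\cot\theta=NB/A$ and $r-2=A/(A^2+B^2)$. In particular $A>0$, and there is no solution with $L=0$.

Write $p=A(1+\delta)$, $\beta=B^2/A^2$ and $\gamma=2A/(1+2A)$. All circular geodesics are then parametrized by $A>0$ and $\delta>0$ with $p<1$:

$$
\begin{gathered}
\beta=\frac{4\delta(1+\delta)(2+A+p)}{(1+p)^2},\qquad x^2=\frac{A\delta}{2+A+p},\qquad r=2+\frac1{A(1+\beta)},\qquad \varrho^2=\frac{r^3A}{1+2A},\\
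j^2=\frac{x^2}{\varrho^4}=\frac{\delta A^5(1+\beta)^6}{(2+A+p)(1+2A)^4(1+\gamma\beta)^6},\qquad L^2=\frac{\varrho^2p}{(1+x^2)(1-p)},\\
\Omega=\frac{N\sqrt p\,(1+x^2)}{\varrho}\Big(1-\frac{N^2\beta}{1+\delta}\Big),\qquad E=N\Phi(1-N^2A\beta),\qquad \zeta=N\Phi(1-p).
\end{gathered}\tag{15}
$$

The limit $A\to0$ reproduces Eq. (12). At fixed $A$, the form $\beta=4pA^{-2}[1-(1+A)^2/(1+p)^2]$ shows that

$$
\beta_{,\delta}\ge\frac{8}{(1+p)^3}.\tag{16}
$$

Consequently $x$ increases and $\varrho$ decreases with $\delta$, so $j$ is strictly increasing in $\delta$.

**Stability.** Differentiating Eq. (14) with $rN\partial_r$ and $\partial_\theta$ gives

$$
H=\Phi N^3A\begin{pmatrix}2k-n-\beta(n+1+A)&\sqrt\beta\,(n+2k)\\ \sqrt\beta\,(n+2k)&n+2\beta\kappa\end{pmatrix},
$$

where $n=1+2A+A\beta$ and $\kappa=1+A+k=2+3\delta-A\beta/2$. The determinant of the matrix is $(1+\beta)(1+2A)(1-4A-\delta\Gamma)$, with

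$$
\Gamma=\frac{\beta}{\delta}\Psi-6,\qquad \Psi=2A+4\kappa+\gamma(1+\beta)(\kappa+A).
$$

Since $A<p<1$, we have $A\beta/2\le2\delta$. Hence $\kappa\ge2$ and $\Psi\ge8$. The lower diagonal entry is positive, so an orbit is stable exactly when

$$
\delta\,\Gamma(A,\delta)<1-4A.\tag{17}
$$

The bound $\beta/\delta\ge4(2+p)/(1+p)^2\ge3$ gives $\Gamma\ge18$. Stability thus requires $A<1/4$ and $\delta<1/18$, so that $p<0.27$. The same bound then improves to $\beta/\delta>5.6$, which forces $\delta<1/38$.

**The marginal curve.** We now let $A$ and $\delta$ be complex, with $|1-4A|\le1$ and $|\delta|\le1/32$. On this domain

$$
|A|\le\tfrac12,\qquad|\gamma|\le\tfrac12,\qquad|1-\gamma|\le1,\qquad|1+A|\ge1,\qquad|A/(1+A)|\le\tfrac13 .
$$

With $u=A\delta/(1+A)$, we have $|u|\le1/96$ and

$$
\frac\beta\delta=\frac{8(1+\epsilon_1)}{1+A},\qquad 1+\epsilon_1=\frac{(1+\delta)(1+u/2)}{(1+u)^2},\qquad|\epsilon_1|<0.06 .
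$$

Thus $|\beta|\le0.265$ and $|\kappa-2|\le0.16$. Next,

$$
\frac{\Psi}{1+A}-8=-\frac{A(2+3\gamma)}{1+A}+\frac{(\kappa-2)[4+\gamma(1+\beta)]+\gamma\beta(2+A)}{1+A}
$$

has modulus at most $7/6+1.073<2.24$. It follows that

$$
|\Gamma-58|\le8(1.06\times10.24-8)<23.
$$

On the circle $|\delta|=1/32$ we therefore have $|\delta\Gamma|>1\ge|1-4A|$. By Rouché's theorem, $\delta\Gamma=1-4A$ has exactly one root $\delta_m(A)$ inside the circle. This root is analytic in $A$, with $|\delta_m|\le1/35$, and on it $|\beta|\le0.243$. For $0<A<1/4$ it is real and positive, and Eq. (17) is equivalent to $\delta<\delta_m(A)$.

Because $j$ increases with $\delta$, the stable orbits are exactly those with $0<A<1/4$ and $j^2<J(A)$, where $J(A)=j^2(A,\delta_m(A))$. Equation (15) gives

$$
J=\frac{(1-4A)A^5e^{\Theta}}{116(1+A)(1+2A)^4},\qquad
\Theta=\int_\gamma^1\frac{6\beta\,dt}{1+t\beta}-\ln\frac\Gamma{58}-\ln\Big(1+\frac u2\Big).\tag{18}
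$$

On the whole disk $|1-4A|\le1$,

$$
|\Theta|\le\frac{6\times0.243}{0.757}+\ln\frac{58}{35}+0.006<2.44 .
$$

For real $A\in(0,1/4)$, this disk contains the circle of radius $A$ centered at $A$. Cauchy's estimate then gives $|\Theta''|\le4.88/A^2$, and so

$$
(\ln J)''\le-\frac{16}{(1-4A)^2}+\frac{16}{(1+2A)^2}+\frac1{(1+A)^2}-\frac{0.12}{A^2}<0 .
$$

Thus $\ln J$ is strictly concave, and it tends to $-\infty$ at both ends of the interval. Define $j_c^2=\max J$. Then **the stable circular geodesics with $L>0$ form exactly one band for $0<j<j_c$, and there are none for $j\ge j_c$.**

Evaluating Eq. (18) by hand at $A=0.18,\ 0.19,\ 0.20$ gives $\ln J=-15.8002,\ -15.7684,\ -15.7771$. Interpolation places the maximum at $A\simeq0.193$, where

$$
j_c\simeq3.77\times10^{-4},\qquad r_c\simeq7.04 .
$$

This is consistent with the numerical threshold of [5]. As a further check, the expansion of Eq. (17) about $A=1/4$ reproduces $r_2=2426112$.

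**Motion of the edges.** On the marginal curve, Cauchy's estimate gives $|A\,d\beta/dA|\le0.243$. Hence $A(1+\beta)$ increases with $A$, and $r$ decreases. As $j$ grows from $0$ to $j_c$, it follows that **$r_{ms}$ increases strictly from $6$ to $r_c$, while $r_{out}$ decreases strictly from infinity to $r_c$.**

The energy of the inner edge is monotonic as well. By Eq. (14), the vectors $\nabla V_{,L}$ and $\nabla V_{,j}$ are independent, since $(L,j)\mapsto(A,B)$ is locally invertible at a fixed point of space. Differentiating $\nabla V=0$ over the family of orbits gives

$$
H=-\nabla V_{,L}\otimes dL-\nabla V_{,j}\otimes dj .
$$

Thus $\det H=0$ exactly when $(\partial L/\partial A)_j=0$, and along an edge $dL=(\partial L/\partial j)_A\,dj$.

On the band and its edges we have $p<0.27$, $5.6\,\delta<\beta<0.22$ and $N^2>0.62$. Equations (15) and (16) then give $\Omega>0$ and

$$
jV_{,j}=N\Phi A\Big(\frac\delta2-N^2\beta\Big)<0,\qquad
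(\ln L^2)_{,\delta}\le-\frac{3N^2\beta_{,\delta}}{1+\beta}+\frac1{1+\delta}+\frac A{1-p}<0 .
$$

By Eq. (5), **$1-E_{ms}$ increases strictly on the whole range $0<j<j_c$.**

## III. Properties of thin accretion disks on the warped surface

We use the assumptions of the Page–Thorne model [2]. The accretion rate $\dot M_0$ is constant, the dissipated heat is radiated locally, and the torque $W$ vanishes at the inner edge. Gas is supplied at the outer edge, where the torque is removed.

Let $l$ be the outward proper length along the meridional section of the disk, and let primes now denote $d/dl$. By Eq. (1), the volume element of the surface is $\rho\,dt\,d\phi\,dl$. As in [8], the conservation laws on the curved surface read

$$
(\dot M_0E-\Omega W)'=4\pi\rho KE,\qquad(\dot M_0L-W)'=4\pi\rho KL,
$$

where $K$ is the flux from one face. Using $E'=\Omega L'$, we find $4\pi\rho K=-\Omega'W/\zeta$ and $(\zeta W)'=\dot M_0\zeta L'$. Therefore

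$$
K=-\frac{\dot M_0\,\Omega'}{4\pi\rho\,\zeta^2}\,I,\qquad I=\int_{L_{ms}}^{L}\zeta\,dL.\tag{19}
$$

Since $L'>0$ in the disk, Eq. (6) shows that **$K>0$ everywhere between the two edges.** The zero of the flux reported in [9] is an effect of confining the gas to the equator.

Near the hole, $K$ vanishes at $r_{ms}>r_0$, where the Kerr flux is already positive. Weak swirling thus dims the innermost rings for every spin.

For $a=0$ the dimming extends to all radii. With $q=j^2r^4$, Eq. (15) gives, to first order in $q$ at fixed $r>6$,

$$
\begin{aligned}
\Omega&=r^{-3/2}\Big[1-q\Big(15r-48+\frac{32}r\Big)\Big],&
\zeta^2&=\Big(1-\frac3r\Big)\Big[1+q\Big(15+\frac{12}{r-3}\Big)\Big],\\
\rho\frac{dl}{dr}&=r\Big[1+q\Big(42r-\frac{375}2+\frac{280}r-\frac{144}{r^2}\Big)\Big],&
L&=\frac{r\,(1-qm)}{\sqrt{r-3}},
\end{aligned}
$$

where $m=15r-79/2+32/r+6/(r-3)$. The relative change of the factor multiplying $I$ in Eq. (19) is

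$$
q\Big(\frac{185}2-7r-\frac{248}r+\frac{144}{r^2}-\frac{12}{r-3}\Big)<14q .
$$

To bound the change of $I$, note that $m$ is increasing and exceeds $57.8$, and that the unperturbed $L$ obeys $0<d\ln L/dr<1/(2r)$. The relative change of $dL/dr$ is therefore at most $-9qm$. That of $\zeta$ is at most $9.5q$, so that of the integrand is below $-510q$. The shift of the lower limit contributes only at order $j^4$.

The unperturbed integrand is $(r-6)/[2\sqrt r\,(r-3)]$, which is $r^{-1/2}$ times an increasing function. By Chebyshev's integral inequality, the mean of $q$ with this weight is at least one ninth of its value at the upper limit. The relative change of $I$ is thus below $-56q$, and

$$
\frac{K(r;j)}{K(r;0)}\le1-42\,j^2r^4+O(j^4)\qquad(a=0,\ r>6).\tag{20}
$$

The temperature $T=(K/\sigma_{SB})^{1/4}$ is then lower at each radius. In particular, weak swirling lowers the peak temperature, and with it the high-frequency cut-off.

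In the outer region the flux is the same for all spins at leading order. There $1-\zeta=O(L^{-2})$, so that $I=L+O(1)$. Inserting Eq. (12) and $dl^2\simeq dr^2+r^2d\theta^2$ into Eq. (19), we obtain, with relative error $O(j^{1/5})$ at fixed $\delta>0$,

$$
K=\frac{3\dot M_0}{8\pi r^3}\,
\frac{(1+2\delta)(1+32\delta+80\delta^2+64\delta^3)}
{\sqrt{D\,\big[(1+16\delta+24\delta^2)^2+50\delta(1+2\delta)^2/(1+\delta)\big]}}.\tag{21}
$$

The second factor equals $0.955$ at $\delta_*$. The disk therefore ends at a nonzero temperature $T_{out}\propto\dot M_0^{1/4}j^{3/10}$. In the summed black-body spectrum, the usual $\nu^{1/3}$ law gives way to the Rayleigh–Jeans law $\nu^2$ below a frequency proportional to $T_{out}$.

We finally consider the conversion efficiency. The formula $\epsilon=1-E_{ms}$ assumes a disk that extends to infinity, which is not the case here. Integrating the energy equation between the two edges gives the emitted Killing energy per unit rest mass,

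$$
\epsilon=E_{out}-E_{ms}-\frac{\Omega_{out}}{\zeta_{out}}\int_{L_{ms}}^{L_{out}}\zeta\,dL.\tag{22}
$$

A disk truncated at a smaller radius emits less, because $K>0$.

For small $j$, the last term equals $\Omega_{out}L_{out}+O(j^{3/5})$, so that $\epsilon=\zeta_{out}-E_{ms}+O(j^{3/5})$. Equations (10), (12) and (13) then give, for every spin,

$$
\boxed{\;\epsilon=\epsilon_{\rm Kerr}(a)-C\,(|j|M^2)^{2/5}+O\big((|j|M^2)^{3/5}\big)\;}\tag{23}
$$

where

$$
C=\frac{6+33\delta_*+32\delta_*^2}{4D_*}\Big(\frac2{\delta_*D_*}\Big)^{1/5}\simeq3.68 .
$$

The inner edge becomes more tightly bound at order $j^2$, but the loss of the outer disk is much larger. The leading absolute loss is not suppressed by the spin. For $a=0$, Eq. (22) also shows that $\epsilon\to0$ as $j\to j_c$, although $1-E_{ms}$ keeps increasing.

The spacetime is not asymptotically flat, so for $a\neq0$ the energy depends on the normalization of $\partial_t$ and on the constant in $\omega$. Equation (10) refers to the convention of [9]. Rescaling $t$ by $1+O(j)$, or shifting $\omega$ by $O(j^2)$, leaves Eqs. (9), (13) and (23) unchanged.

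## IV. Summary

We have built the thin disk of a swirling Kerr black hole from its actual circular geodesics. For every subextremal spin, weak swirling moves the inner edge outward and binds it more tightly, by the amounts (9) and (10). The shear never changes sign on stable orbits, so the flux is positive throughout the disk. The disk ends at a radius proportional to $|j|^{-2/5}$. This produces a low-frequency break proportional to $|j|^{3/10}$ and the nonanalytic loss of efficiency (23).

For a nonspinning hole, the classification of circular geodesics is complete for all $j$. There is a single stable band, whose edges move monotonically and meet at a unique critical swirling parameter. Weak swirling lowers the flux at every radius.

For $a\ne0$, our results on the edges concern small $j$ and the family connected to the Kerr disk. We have not determined the critical curve $j_c(a)$, and the pointwise bound (20) is proved only for $a=0$. The spectrum and efficiency refer to emitted radiation, without photon capture or propagation to an observer.

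## References

[1] I. D. Novikov and K. S. Thorne, in *Black Holes*, edited by C. DeWitt and B. DeWitt (Gordon and Breach, 1973).

[2] D. N. Page and K. S. Thorne, Astrophys. J. **191**, 499 (1974).

[3] M. Astorino, R. Martelli and A. Viganò, Phys. Rev. D **106**, 064014 (2022), arXiv:2205.13548.

[4] Z. S. Moreira, C. A. R. Herdeiro and L. C. B. Crispino, Phys. Rev. D **109**, 104020 (2024), arXiv:2401.05658.

[5] C. Chen, Q. Pan and J. Jing, Eur. Phys. J. C **84**, 1040 (2024), arXiv:2402.02789.

[6] K. Gjorgjieski and R. Capobianco, *Accretion structures around Kerr black holes in a swirling background*, Eur. Phys. J. C (2025), arXiv:2405.16758.

[7] C.-Y. Chen and H.-Y. K. Yang, *Curved accretion disks around rotating black holes without reflection symmetry*, arXiv:2109.00564; C.-Y. Chen and H.-Y. Pu, *Observational features of reflection asymmetric black holes*, arXiv:2404.07055.

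[8] M. Hassani, S. Saghafi and K. Nozari, *Orbital dynamics and thermal disk emission in a parity-violating conformal Kerr spacetime*, arXiv:2612.49243.

[9] Y. Ouyang, X. Zhou, S. Chen and J. Jing, *Thin accretion disk around a Kerr black hole immersed in swirling universes*, arXiv:2504.20582.

[10] R. S. S. Vieira, W. Kluźniak and M. Abramowicz, *Curvature dependence of relativistic epicyclic frequencies in static, axially symmetric spacetimes*, arXiv:1701.08873; for the stationary case see arXiv:2207.08847.

[11] J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972).
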